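# The Complexity of Local Intuitionistic Modal Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of the local intuitionistic modal logic **LIK** and of all its extensions in the modal cube. The fifteen logics have the finite model property. Five are coNEXPTIME-complete, four are EXPSPACE-complete and six are TOWER-complete. The same method shows that **IK** is TOWER-complete, which confirms the conjecture that it is non-elementary.

## 1 Introduction

The two main families of intuitionistic modal logics behave differently from a computational point of view. The basic *constructive* logics are decidable in polynomial space. The basic *intuitionistic* logic **IK** [8, 16] is decidable, but it has been conjectured to be non-elementary (see [10]).

The logic **LIK** of Balbiani, Gao, Gencer and Olivetti [1], whose semantics goes back to Božić and Došen [6], reads both modalities locally:

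> (1) $x\Vdash\Box A$ iff every $R$-successor of $x$ forces $A$;
> (2) $x\Vdash\Diamond A$ iff some $R$-successor of $x$ forces $A$.

The main result of [1] is a decision procedure with finite countermodels for **LIK** and its serial and reflexive extensions. It gives no complexity bound and leaves the rest of the modal cube for further research. Balbiani and Gencer [3] gave another decidability proof for **LIK** and asked for its complexity. The **S4** extension was shown decidable in [2], and the transitive extension in [4]. Gao and Olivetti [10] obtained an EXPSPACE upper bound for the weaker logic **FIK**, and they record the lower bound for **IK** as open.

In this paper we give matching upper and lower bounds for all fifteen logics of the cube over **LIK**, and for **IK**. To our knowledge, the exact complexity was not known for any of them. The proofs are semantic and do not use the calculi of [1].

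Several ingredients come from earlier work. The states of Section 3 follow the quasimodel method [9]. Trees with strictly increasing labels are used in [4, 5], and the finite model property of **IK** is due to Simpson and Grefe [16, 12]. Our lower bounds have analogues for products of classical modal logics, by Marx [14], Hertling and Krommes [13], and Göller, Jung and Lohrey [11]. Nested counters are Stockmeyer's idea [17]. The new task is to build such counters when domains expand and a true atom can never become false.

## 2 The logics

Formulas are built from atoms with $\top,\bot,\wedge,\vee,\supset,\Box,\Diamond$. We define $\neg$ and $\leftrightarrow$ as usual, and $\wedge,\vee$ bind more tightly than $\supset$.

**Definition 1 (Frames and models).** A *frame* $(W,\le,R)$ has a preorder $\le$ and a binary relation $R$ satisfying forward confluence (FC). It may also satisfy downward confluence (DC) or backward confluence (BC).

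- (FC) If $x\le x'$ and $Rxy$, then $Rx'y'$ for some $y'\ge y$.
- (DC) If $x\le x'$ and $Rx'y'$, then $Rxy$ for some $y\le y'$.
- (BC) If $Rxy$ and $y\le y'$, then $Rx'y'$ for some $x'\ge x$.

A *model* assigns an upward closed set to each atom. Propositional connectives have their intuitionistic meaning, and $\Diamond$ is given by (2). Finally, $x\Vdash\Box A$ iff $y\Vdash A$ whenever $x\le x'$ and $Rx'y$.

Forcing is hereditary along $\le$. Under (DC), the clause for $\Box$ is therefore equivalent to (1).

**Definition 2 (Logics).** The letters **D**, **T**, **B**, **4**, **5** say that $R$ is serial, reflexive, symmetric, transitive, Euclidean. For a set $X$ of these letters, $\mathbf{LIK}X$ is the set of formulas valid in the (DC)-frames with the properties in $X$. The logic **IK** is that of the (BC)-frames, and **IK4** and **IS4** are its transitive and reflexive-transitive versions. The logic $\mathbf L_{fbdc}$ is that of the frames with both (BC) and (DC).

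For $X\subseteq\{\mathbf D,\mathbf T,\mathbf 4\}$, the logics $\mathbf{LIK}X$ are those axiomatized in [1]. As in the classical cube, the sets $X$ determine fifteen classes of frames. Symmetry and (FC) imply (BC), so $\mathbf{IK}\subseteq\mathbf L_{fbdc}\subseteq\mathbf{LIKB}$.

Let $N_0=1$ and $N_{k+1}=2^{N_k}$. The class TOWER consists of the problems decidable in time $N_{e(n)}$ for an elementary function $e$. Hardness for it is taken under elementary reductions [15].

**Theorem 1.** *Every logic $\mathbf{LIK}X$ has the finite model property. Its validity problem is*

1. *coNEXPTIME-complete for* **LIK**, **LIKD**, **LIKT**, **LIK45**, **LIKD45**;
2. *EXPSPACE-complete for* **LIK5**, **LIKD5**, **LIKB5**, **LIKT5**;
3. *TOWER-complete for* **LIK4**, **LIKD4**, **LIKT4**, **LIKB**, **LIKDB**, **LIKTB**.

**Theorem 2.** **IK** *and $\mathbf L_{fbdc}$ are TOWER-complete.* **IK4** *and* **IS4** *are TOWER-hard.*

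**Definition 3 (Expanding and product models).** An *expanding model* consists of a poset $P$ and classical Kripke models $(D_w,R_w,V_w)$, for $w\in P$, whose three components grow with $w$. Its worlds are the pairs $(w,x)$ with $x\in D_w$. We put $(w,x)\le(w',x)$ if $w\le w'$, and $R(w,x)(w,y)$ if $R_wxy$. It is a *product model* if $D_w$ and $R_w$ do not depend on $w$.

Expanding models satisfy (FC) and (BC), and product models also satisfy (DC). We use the following completeness theorem [16]: *a formula belongs to* **IK** *iff it holds in all expanding models.*

## 3 Small countermodels

Fix a formula $A$. Let $\Sigma$ be its set of subformulas and $n=|\Sigma|$. The *label* of a world $x$ is $\ell(x)=\{B\in\Sigma: x\Vdash B\}$. A set of formulas *witnesses* $B\supset B'$ if it contains $B$ and omits $B'$.

**Definition 4 (Charts).** A *chart* in a model is a monotone map $f:T\to W$, where $T$ is a finite tree with its root as least element. It is *saturated* if, for every $t\in T$, each implication in $\Sigma\setminus\ell(f(t))$ is witnessed by $\ell(f(t'))$ for some $t'\ge t$.

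**Lemma 1.** *Let $f:T\to W$ be a chart in a (DC)-model.*

1. *$f$ extends to a saturated chart with at most $(n+1)^n|T|$ nodes.*
2. *If $Rf(t)y$, there is a chart $g:T\to W$ with $g(t)=y$ and $Rf(s)g(s)$ for all $s\in T$.*

**Proposition 1.** *If $X\subseteq\{\mathbf D,\mathbf T\}$ and $A\notin\mathbf{LIK}X$, then $A$ has a $\mathbf{LIK}X$-countermodel of size $2^{O(n^3\log n)}$.*

**Proposition 2.** *Let $\mathbf L$ be* **IK**, *$\mathbf L_{fbdc}$, or a logic in Theorem 1(3). If $A\notin\mathbf L$, then $A$ has an $\mathbf L$-countermodel of size $N_{O(n)}$.*

We turn to the Euclidean logics. Suppose $\mathbf 5\in X$. If **B** or **T** belongs to $X$, we may and do assume $\mathbf 4\in X$. For $S,S'\subseteq\wp(\Sigma)$, write $S\preceq S'$ if each member of $S$ is included in a member of $S'$ and each member of $S'$ includes a member of $S$.

**Definition 5 (States).** An *$X$-state* is a triple $(t,S,C)$, with $t\subseteq\Sigma$ and $S\subseteq C\subseteq\wp(\Sigma)$, satisfying the following conditions for formulas in $\Sigma$:

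- membership in $t$ respects $\top,\bot,\wedge,\vee$ and modus ponens;
- $\Box B\in t$ iff all members of $S$ contain $B$, and $\Diamond B\in t$ iff some member does;
- $S\ne\emptyset$ if $\mathbf D\in X$, and $S=C$ if $\mathbf 4\in X$;
- $t\in C$ if $\mathbf T\in X$, or if $\mathbf B\in X$ and $C\neq\emptyset$.

Put $(t,S,C)\le(t',S',C')$ if $t\subseteq t'$, $S\preceq S'$ and $C\preceq C'$. A set $\mathcal Q$ of $X$-states is *closed* if, for each $(t,S,C)\in\mathcal Q$:

- (Q1) $(u,C,C)\in\mathcal Q$ for all $u\in C$;
- (Q2) each implication in $\Sigma\setminus t$ is witnessed by $t'$ for some $(t',S',C')\ge(t,S,C)$ in $\mathcal Q$.

**Lemma 2.** *$A\notin\mathbf{LIK}X$ iff some closed set contains a state $(t,S,C)$ with $A\notin t$. Any such set is the domain of a countermodel.*

**Proposition 3.** *If $\mathbf 5\in X$, then $\mathbf{LIK}X$ is in EXPSPACE. For* **LIK45** *and* **LIKD45**, *countermodels of size $2^{O(n^2)}$ suffice.*

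A finite countermodel can be checked in polynomial time. These results therefore give the finite model property and all the upper bounds in Theorems 1 and 2.

## 4 Exponential lower bounds

An *instance* consists of numbers $1\le n<m$ in unary and a propositional formula $\theta$ in two tuples of $m$ atoms. A *record* is an element of $\{0,1\}^m$, and its first $n$ bits are its *address*. A *solution* is a sequence of records $(\rho_i)_{i<2^n}$ such that $\rho_i$ has address $i$ and $\theta(\rho_i,\rho_j)$ holds for all $i,j$.

In the associated *game*, the records are chosen in order. Spoiler chooses bit $n+1$ of $\rho_i$, and Builder then chooses the later bits. Builder wins if a solution results.

Existence of a solution is NEXPTIME-hard, by the usual encoding. Addresses enumerate the cells of an exponential computation table row by row. A record lists the contents of its cell and of the two neighbouring cells, together with the transition used in its row. The formula $\theta$ expresses local correctness and acceptance.

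For an alternating machine with binary branching, let $\theta$ also require that Spoiler's bit in the first record of a universal row selects the transition. Alternating exponential time equals EXPSPACE [7], so deciding whether Builder wins is EXPSPACE-hard.

We use $m$-tuples of atoms $z,g,g'$, with address parts $\hat z,\hat g,\hat g'$, and further atoms $d,s_1,\dots,s_{2n}$. Let $u_1,\dots,u_{2n}$ list $\hat g\hat g'$, and put $s_{2n+1}=\bot$. Write $p^1=p$ and $p^0=\neg p$. For a tuple of atoms, $\mathrm{Dec}$ is the conjunction of the formulas $p\vee\neg p$. Equality and order of tuples are expressed by the usual propositional formulas, which behave classically on decided atoms.

**Definition 6.** $\mathrm{Test}$ is the conjunction of the following formulas, for $\varepsilon\in\{0,1\}$:

- (E1) $\Box(\mathrm{Dec}(\hat z)\wedge(d\supset\mathrm{Dec}(z)))$;
- (E2) $p^\varepsilon\supset\Box p^\varepsilon$, for $p$ in $gg'$;
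- (E3) $(u_k^\varepsilon\supset s_{k+1})\supset s_k$, for $1\le k\le 2n$;
- (E4) $\mathrm{Dec}(\hat g\hat g')\supset\mathrm{Dec}(gg')\wedge\theta(g,g')\wedge\Diamond(\hat z=\hat g)\wedge\Box(d\wedge\hat z=\hat g\supset z=g)\wedge\Box(d\wedge\hat z=\hat g'\supset z=g')$.

Further, let
$$\mathrm{Move}_\varepsilon=\big(d\wedge z_{n+1}^\varepsilon\supset s_1\vee(\hat z=\hat g\supset\Diamond(d\wedge\hat z>\hat g))\big)\supset d\vee s_1,$$
$$G=\mathrm{Test}\wedge(s_1\supset\Box s_1)\wedge\mathrm{Move}_0\wedge\mathrm{Move}_1,$$
$$A_1=(\mathrm{Test}\wedge\Box d\supset s_1),\qquad A_2=(\Box G\supset s_1\vee\Diamond d).$$

**Lemma 3.** *In a (DC)-model, let $x\Vdash\mathrm{Test}$ and $x\nVdash s_1$. Then every address occurs in $R(x)$. Moreover, $\theta$ holds of the records of any two worlds of $R(x)$, possibly equal, that force $d$.*

**Proposition 4.**

1. *If there is a solution, then $A_1\notin\mathbf{LIKT5}$. If $A_1\notin\mathbf{LIK}$, then there is a solution.*
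2. *Builder has a winning strategy iff $A_2\notin\mathbf{LIKT5}$.*

Thus all fifteen logics are coNEXPTIME-hard, and **LIKT5** is EXPSPACE-hard. The next proposition completes parts 1 and 2 of Theorem 1.

**Proposition 5.** **LIKT5** *reduces in polynomial time to each of* **LIKB5**, **LIK5** *and* **LIKD5**.

## 5 Non-elementary lower bounds

We first treat **IK** and then transfer the result to the local logics.

A *$k$-value* is a number $i<N_k$. For $k>0$ it is written as a binary word $i[0]\,i[1]\cdots$ of length $N_{k-1}$, least significant bit first. The only 0-value is written as the empty word. For $h\ge2$, we regard an $h$-value as a position in a square of side $\sqrt{N_h}$: its even-numbered bits give the column and its odd-numbered bits the row.

We reduce from the following problem. The input is $h\geq 2$ in unary, a finite set of tiles with horizontal and vertical compatibility relations, and a corner tile. The question is whether the square can be tiled with the corner tile at position 0. The usual encoding of computations by tilings shows that this is TOWER-hard.

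Fix a deterministic finite automaton $(Q,q_0,\delta)$ over $\{0,1\}^2$, and let $\mathrm{out}_k(i,j)$ be its state after reading two $k$-values in parallel. We choose it so that this state *reports* which of the following regular conditions hold:

- $i=j$, $\ i>j$, $\ j=i+1$, $\ i=0$, $\ i=N_k-1$;
- $j$ is the right neighbour of $i$, and $j$ is the upper neighbour of $i$.

A *colour* is a triple $\gamma=(\gamma_1,\gamma_2,\gamma_3)\in\{0,1\}^2\times Q$. It describes one step of a run.

The intended domain is a tree whose root has level $h+1$ and whose leaves have level 0. A node of level $k\le h$ stores a $k$-value in the bits of its children. Write $[k]B=\Box^{h+1-k}B$ and $\langle k\rangle B=\Diamond^{h+1-k}B$.

The atoms are the colours, the tiles, $\mathsf{bit}_0$, $\mathsf{bit}_1$, $\mathsf{closed}$, $\mathsf{locked}$, $\mathsf{done}$, $\mathsf{last}$, two *pebbles* $a,b$, and the *global* atoms $e_k,f_k,r_{k,q}$ for $0\le k\le h$ and $q\in Q$. Informally, $e_k$ and $f_k$ say that $a$ and $b$ have been placed on level $k$, and $r_{k,q}$ gives the result of comparing the pebbled nodes. Put $e_{-1}=\bot$ and
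$$O_k(\alpha,\beta,q)=\langle k\rangle(a\wedge\alpha)\wedge\langle k\rangle(b\wedge\beta)\wedge r_{k,q}.$$

**Definition 7.** $\Phi$ is the conjunction of two groups of formulas, with $\varepsilon$ ranging over $\{0,1\}$. Each formula in the first group is prefixed by $[k]$, for every $k$ in the indicated range.

- (L1) $(p\supset\Box p)\wedge(\Diamond p\supset p)$, for global $p$ and $1\le k\le h+1$.
- (L2) $(\mathsf{closed}\leftrightarrow\Box\mathsf{closed})\wedge(\Diamond\mathsf{done}\supset\mathsf{closed})$, for $1\le k\le h+1$.
- (L3) $(\mathsf{closed}\supset\Box\Box\mathsf{locked})\wedge(\Diamond\Diamond\mathsf{locked}\supset\mathsf{closed})$, for $2\le k\le h+1$.
- (L4) $(\mathsf{bit}_\varepsilon\supset\mathsf{locked}\vee(\mathsf{last}\supset e_k))\supset\mathsf{done}\vee\mathsf{locked}$, for $0\le k<h$.
- (L5) $\neg(\Diamond(a\wedge\mathsf{done})\wedge\Diamond(b\wedge\mathsf{last})\wedge r_{k-1,q})$, for $q$ reporting $i>j$ and $1\le k\le h$.
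- (L6) $((a\supset f_k)\supset e_k)\wedge((b\supset e_{k-1})\supset f_k)$, for $0\le k\le h$.
- (L7) $\neg(a\wedge\Diamond(\mathsf{bit}_\varepsilon\wedge\gamma))$ if $\gamma_1\ne\varepsilon$, and $\neg(b\wedge\Diamond(\mathsf{bit}_\varepsilon\wedge\gamma))$ if $\gamma_2\ne\varepsilon$, for $1\le k\le h$.

The formulas in the second group have no prefix.

- (R1) $r_{0,q_0}$, and $\langle k\rangle a\wedge\langle k\rangle b\supset[k-1]\bigvee_\gamma\gamma$ for $1\le k\le h$.
- (R2) $\neg O_k(\gamma,\gamma',q)$, for $0\le k<h$, in each of these cases:
  - $q$ reports $i=j$, and $\gamma\ne\gamma'$;
  - $q$ reports $i=0$, and $\gamma_3\ne\delta(q_0,\gamma_1,\gamma_2)$;
  - $q$ reports $j=i+1$, and $\gamma'_3\ne\delta(\gamma_3,\gamma'_1,\gamma'_2)$.
- (R3) $O_k(\gamma,\gamma',q)\supset r_{k+1,\gamma_3}$, for $0\le k<h$ and $q$ reporting $i=N_k-1$.
- (R4) $((\Box\bigvee_\tau\tau)\supset e_h)\supset\mathsf{closed}$, where $\tau$ ranges over the tiles.
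- (R5) $\neg O_h(\tau,\tau',q)$, if $q$ reports $i=0$ and $\tau$ is not the corner tile, or if $q$ reports a neighbour relation for which $\tau,\tau'$ are incompatible.

Let $A_3=(\Phi\supset\mathsf{closed})$. Its size is polynomial in the input.

Suppose that $(w_0,x_*)$ forces $\Phi$ but not $\mathsf{closed}$ in an expanding model. We call the elements $w\ge w_0$ *stages*, and $x_*$ the *root*. The nodes of *level $k$* at $w$ are those reached from the root in $h+1-k$ steps of $R_w$. Their $R_w$-successors are their *children*. By (L1), a global atom has the same truth value at all these nodes at any given stage. A node is *open* if it does not force $\mathsf{closed}$.

**Definition 8 (Holding a value).** Every node of level 0 *holds* 0. A node of level $k>0$ *holds* the $k$-value $i$ if, for each $m<N_{k-1}$, it has a child that holds $m$ and forces $\mathsf{bit}_{i[m]}$.

A node that holds a value continues to hold it at later stages, whatever other children appear.

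**Lemma 4 (Comparison).** *Let nodes $x,y$ of level $k\le h$ hold $i,j$ at a stage $w$ where $e_k$ is false. Then at some stage $w'\geq w$, the node $x$ forces $a$, the node $y$ forces $b$, and $r_{k,\mathrm{out}_k(i,j)}$ is true.*

**Lemma 5 (Construction).** *Let $k\le h$, let $p$ be a node of level $k+1$ that is open at $w$, and let $i$ be a $k$-value. Then at some stage $w'\geq w$, the node $p$ is open and has a child holding $i$.*

**Proposition 6.** *If $A_3\notin\mathbf{IK}$, there is a tiling. If there is a tiling, then $A_3$ fails at the root in a product model whose domain is the tree $\omega^{\le h+1}$ with the child relation.*

We transfer this result in two ways. The first relativizes the modalities to levels. The second exchanges the roles of $\le$ and $R$, which turns (DC) into (BC).

**Proposition 7.** *A set of formulas $\mathbf L$ is TOWER-hard if $\mathbf{IK}\subseteq\mathbf L\subseteq\mathbf{LIKTB}$, or $\mathbf{IK}\subseteq\mathbf L\subseteq\mathbf{IS4}$, or $\mathbf{LIK4}\subseteq\mathbf L\subseteq\mathbf{LIKT4}$.*

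This completes the proofs of Theorems 1 and 2.

## 6 Conclusion

The modal cube over **LIK** splits into three complexity classes. Adding transitivity or symmetry alone makes the logic non-elementary, and so does adding backward confluence. All the Euclidean extensions in the cube are elementary. For **IK4** and **IS4** we have proved only a lower bound, and we leave their exact complexity open.

## A Proofs in Section 3

In each construction below, the new worlds carry labels that grow along $\le$, and an atom is true when it belongs to the label. We show by induction that forcing agrees with the labels. Labels respect $\top,\bot,\wedge,\vee$ and modus ponens, so only the modalities and the implications missing from a label need attention.

**Proof of Lemma 1.** (1) At a node $t$, consider each missing implication that $\ell(f(t))$ does not itself witness. Add a child and map it to a witness above $f(t)$. Repeat at the new nodes. Labels strictly increase along new edges, so each old node receives a tree of height and branching at most $n$.

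(2) Define $g$ on the path from $t$ down to the root by (DC). Extend it to the other nodes, from parent to child, by (FC). ∎

**Proof of Proposition 1.** Let $d\le n$ be the modal degree of $A$. Inside a countermodel, we build a tree of saturated charts of height at most $d$. Its root is the saturation of a single world refuting $A$.

Let $f:T\to W$ have depth less than $d$. For each $t\in T$, and each $\Diamond B\in\ell(f(t))$ or $\Box B\in\Sigma\setminus\ell(f(t))$, choose a successor $y$ of $f(t)$ that forces or refutes $B$, respectively. Apply Lemma 1(2) and saturate, obtaining a child of $f$. If $\mathbf D\in X$, add one more child in this way, from an arbitrary successor.

The new worlds are the pairs $(f,t)$, labelled $\ell(f(t))$, where different occurrences of a chart are kept distinct. Put $(f,t)\le(f,t')$ if $t\le t'$, and $R(f,t)(g,t)$ if $g$ is a child of $f$. Add all loops if $\mathbf T\in X$, and the loops at depth $d$ if $\mathbf D\in X$. The domain of a child extends that of its parent, so (FC) and (DC) hold.

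At depth $i$, forcing agrees with the labels on formulas of modal degree at most $d-i$. Saturation handles implications. For $i<d$, every successor of $(f,t)$ has the label of a successor of $f(t)$, and all the required modal witnesses were selected.

Put $K=(n+1)^{n(d+1)}$. Each chart has at most $K$ nodes and $nK+1$ children. There are thus at most $K(nK+2)^d=2^{O(n^3\log n)}$ worlds. ∎

**Proof of Proposition 2.** Fix a countermodel.

*The logics* **LIK4**, **LIKD4**, **LIKT4**. By recursion on $|\Sigma\setminus\ell(x)|$, define
$$\mu(x)=\big(\ell(x),\ \{\mu(y):y\ge x,\ \ell(y)\ne\ell(x)\}\big).$$
Unfold $\mu(x)$ into a labelled tree $T_x$, with one child for each member of the second component. Let $m_k$ count the values $\mu(x)$ with $|\Sigma\setminus\ell(x)|\le k$. Then $m_0\le1$ and $m_{k+1}\le2^{n+m_k}$. Hence the number and the sizes of these trees are bounded by $N_{O(n)}$. We need two facts.

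(a) There is a label-preserving chart $T_x\to W$. Indeed, we can choose worlds realizing the nodes, from the root upwards.

(b) For any chart $g:T\to W$ with root $t_0$, there is a monotone $\varphi:T\to T_{g(t_0)}$ such that $\varphi(t)$ has label $\ell(g(t))$. To define it, map root to root. For a child $t'$ of $t$, put $\varphi(t')=\varphi(t)$ if $\ell(g(t'))=\ell(g(t))$. Otherwise take the child of $\varphi(t)$ given by $\mu(g(t'))$. This child exists because, inductively, $\varphi(t)$ is given by $\mu(g(s))$ for some $s\le t$.

For labels $u,v$, write $u\lhd v$ if the following hold for formulas in $\Sigma$:

- $\Box B\in u$ implies $B,\Box B\in v$;
- $B\in v$ or $\Diamond B\in v$ implies $\Diamond B\in u$.

The relation $\lhd$ is transitive, and $Rxy$ implies $\ell(x)\lhd\ell(y)$.

The new worlds are the pairs $(T,t)$, where $T$ is one of the trees $T_x$ and $t\in T$. They are ordered within each tree. Put $R(T,t)(T',t')$ if there is a monotone $\varphi:T\to T'$ with $\varphi(t)=t'$ and $\ell(s)\lhd\ell(\varphi(s))$ for all $s\in T$.

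The same map $\varphi$ provides the worlds required by (FC) and (DC). Composition gives transitivity, and identity maps give reflexivity if the original model is reflexive. Implications are witnessed by the definition of $\mu$. Fact (a), Lemma 1(2) and fact (b), applied in this order, provide the modal witnesses and preserve seriality. The other directions of the modal clauses follow from $\lhd$.

*The remaining logics.* Here (BC) holds. Define
$$\tau_0(x)=(\ell(x),\emptyset),\qquad\tau_{k+1}(x)=(\ell(x),\{\tau_k(y):Rxy\}).$$
Call the members of the second component *children*. For objects of the same index, define $\tau\sqsubseteq\tau'$ recursively: the label of $\tau$ is included in that of $\tau'$, and each child of $\tau$ is below a child of $\tau'$. For logics with (DC), require also that each child of $\tau'$ is above a child of $\tau$. Then $x\le y$ implies $\tau_k(x)\sqsubseteq\tau_k(y)$.

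The new worlds are the sequences $(\tau_n(x_0),\tau_{n-1}(x_1),\dots,\tau_{n-i}(x_i))$, where $x_0,\dots,x_i$ is an $R$-path and $i\le n$. Such a world has label $\ell(x_i)$. There are at most $N_{O(n)}$ of them. Order sequences of equal length componentwise. Let $R$ be extension by one entry, closed under symmetry and reflexivity when the logic requires them.

The required confluence conditions follow from the definition of $\sqsubseteq$ for extensions, and by truncation for reversed edges and for (BC). In the serial symmetric case, every sequence has an extension or a truncation, so the new frame is serial.

At such a world, forcing agrees with the label up to modal degree $n-i$. Indeed, every successor carries the label of a successor of $x_i$, and for $i<n$ every successor of $x_i$ gives an extension. Moreover, if $x_i\le y_i$, then (BC) gives a path $y_0,\dots,y_i$ with $x_j\le y_j$ for all $j$. This is an upper world with label $\ell(y_i)$, which supplies the witnesses for $\supset$ and $\Box$. ∎

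**Proof of Lemma 2.** In a Euclidean frame we have $R(x)\subseteq R^2(x)$, and $R(y)=R^2(y)=R^2(x)$ for all $y\in R^2(x)$. So the triples $(\ell(x),\ell[R(x)],\ell[R^2(x)])$ of a countermodel are $X$-states satisfying (Q1). By (FC) and (DC), they grow with $x$, which gives (Q2).

Conversely, take a closed set with the order of Definition 5. Let the successors of $(t,S,C)$ be the states $(u,C,C)$ with $u\in S$. This relation is Euclidean because $S\subseteq C$. The other properties in $X$ follow from the definition of an $X$-state, and $\preceq$ gives (FC) and (DC). The modal conditions and (Q2) show that $(t,S,C)$ forces $B\in\Sigma$ iff $B\in t$. ∎

**Proof of Proposition 3.** Call the last component of a state its *cluster*. Write $C\approx C'$ if $C\preceq C'\preceq C$.

We may assume that equivalent clusters in a closed set are equal. To see this, let $C^*$ be the union of all its clusters equivalent to $C$, so that $C^*\approx C$. Replace $(t,S,C)$ by $(t,C^*,C^*)$ if $S=C$, and by $(t,S,C^*)$ otherwise. The modal conditions and the order are invariant under $\approx$, so we obtain $X$-states satisfying (Q2). Condition (Q1) holds because each member of $C^*$ belongs to an original cluster equivalent to $C$.

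Along a strict $\preceq$-chain, each step shrinks the upward closure of the cluster in $\wp(\Sigma)$ or enlarges its downward closure. Such a chain therefore has at most $2^{n+1}+1$ members.

Now guess a state omitting $A$, and run the following procedure on it with $L=\emptyset$.

1. Check that the input $(t,S,C)$ is an $X$-state.
2. If $C\notin L$, call the procedure on $(u,C,C)$ and $L\cup\{C\}$, for each $u\in C$.
3. For each missing implication not witnessed by $t$, guess an upper state witnessing it. Call the procedure on that state and $L\cup\{C\}$.

The states visited in a finite successful run form a closed set. Conversely, make the guesses inside a closed set in which equivalent clusters are equal. Along a branch, clusters increase and step 2 is used at most once per cluster, while step 3 strictly enlarges $t$. So we may bound the recursion depth by $(n+1)(2^{n+1}+2)$. Each call needs exponential space, and Savitch's theorem gives the first claim.

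For **LIK45** and **LIKD45**, write states as $(t,C)$. Given a closed set $\mathcal Q$, let $\mathcal Q'$ consist of the $X$-states $(t,C)$ such that $C$ is a cluster of $\mathcal Q$ and $(t,\hat C)\in\mathcal Q$ for some $\hat C\succeq C$. Then $\mathcal Q'\supseteq\mathcal Q$, and $\mathcal Q'$ satisfies (Q1).

For (Q2) at $(t,C)$, take a witness $(t',C')\in\mathcal Q$ for $(t,\hat C)$. If $t$ and $t'$ contain the same formulas of the forms $\Box B$ and $\Diamond B$, choose $(t',C)\in\mathcal Q'$. Otherwise choose $(t',C')$.

Generate a closed set from a state omitting $A$, using (Q1) and these choices. A cluster determines the modal formulas of its at most $2^n$ states. It leads directly to at most $n2^n$ other clusters, each with strictly more modal formulas. The generated set thus has at most $2^n(n2^n+1)^n$ states. ∎

## B Proofs in Section 4

**Proof of Lemma 3.** Let $i,j$ be addresses. Applying (E3) $2n$ times gives $x'\ge x$ at which $\hat g,\hat g'$ are decided and spell $i,j$. By (E4), the tuples $g,g'$ are decided at $x'$ and satisfy $\theta$. By (E2), they have the same values throughout $R(x')$.

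By (E4), some successor of $x'$ has address $i$. By (DC), it lies above a successor of $x$, which has the same address by (E1).

Now let $y,y'\in R(x)$ force $d$ and have addresses $i,j$. Their records are decided. By (FC), these records also occur, with $d$, in $R(x')$. By (E4) they equal $g$ and $g'$, so they satisfy $\theta$. ∎

**Proof of Proposition 4.** If $A_1\notin\mathbf{LIK}$, Lemma 3 gives a solution directly.

Suppose $A_2$ fails in a model where $R$ is an equivalence relation. Before round $i$, Builder maintains a world $x$ such that:

- $x\Vdash\Box G$ and $x\nVdash s_1$;
- the records played so far occur, with $d$, in $R(x)$;
- no world of $R(x)$ with address at least $i$ forces $d$.

The failure of $A_2$ provides such a world for $i=0$. In round $i$, Lemma 3 gives $y\in R(x)$ with address $i$. It does not force $d$. It does not force $s_1$ either, since $Ryx$ and $y\Vdash s_1\supset\Box s_1$.

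Let Spoiler choose $\varepsilon$. By $\mathrm{Move}_\varepsilon$, some $y'\ge y$ forces $d\wedge z_{n+1}^\varepsilon$ and refutes both $s_1$ and $\hat z=\hat g\supset\Diamond(d\wedge\hat z>\hat g)$. Builder plays the record of $y'$ and moves to $y'$.

The first two invariants follow from $R(y)=R(x)$, heredity, (FC) and reflexivity. For the third, some $y''\ge y'$ has $\hat g=i$ and refutes $\Diamond(d\wedge\hat z>\hat g)$. By (E2) and (FC), no world of $R(y')$ with address greater than $i$ can force $d$. After the last round, Lemma 3 shows that Builder has won.

Conversely, fix a winning strategy. We define a product model with domain $\{0,\dots,2^n-1\}$ and the universal relation. The poset consists of the pairs $(\pi,\beta)$, where $\pi$ is an initial sequence of records following the strategy and $\beta\in\{0,1\}^{\le2n}$. Put $(\pi,\beta)\le(\pi',\beta')$ if $\beta$ is empty and $\pi$ is a prefix of $\pi'$, or if $\pi=\pi'$ and $\beta$ is a prefix of $\beta'$. For each $\pi$, fix a solution $\pi^*$ extending it.

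At $((\pi,\beta),i)$ the valuation is as follows, with all unspecified atoms false.

- $\hat z$ spells $i$. If $i<|\pi|$, then $d$ is true and $z$ spells the record of $\pi$ with address $i$.
- For $k\le|\beta|$, the atom $s_k$ is true and $u_k$ has the value $\beta_k$.
- If $|\beta|=2n$, then $g,g'$ spell the records of $\pi^*$ at the two addresses given by $\beta$.

This valuation is hereditary, and (E1) and (E2) hold. For (E3), if $s_k$ is false, extend $\beta$ to length $k$ with last bit $\varepsilon$. The premise of (E4) holds only when $|\beta|=2n$, and its conclusion then holds because $\pi^*$ is a solution.

For $\mathrm{Move}_\varepsilon$, suppose $d$ and $s_1$ are false at $i$. Then $\beta$ is empty and $i\ge|\pi|$. Extend the play through round $i$, with Spoiler choosing $\varepsilon$ in that round. The resulting world forces $d\wedge z_{n+1}^\varepsilon$ and refutes $s_1$. It refutes the inner implication too, as we see by letting $\beta$ spell $(i,i)$.

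Hence $G$ holds everywhere, and $A_2$ fails when $\pi$ and $\beta$ are empty. Finally, given just a solution, use the same model with that solution as the only $\pi$. It refutes $A_1$. ∎

**Proof of Proposition 5.** In a **LIKB5**-model, the worlds having a successor form a part closed under $\le$ and $R$, on which $R$ is an equivalence relation. Hence $A\in\mathbf{LIKT5}$ iff $(\Diamond\top\supset A)\in\mathbf{LIKB5}$.

For the other two logics, take fresh atoms $o$ and $P_B$, for $B\in\Sigma$. Put $J=\bigwedge_{B\in\Sigma}(P_B\supset\Box(P_B\vee o))$. Let $K$ be the conjunction of the following formulas, whenever their indices lie in $\Sigma$:

- $P_\top$, $\ \neg P_\bot$, $\ P_{B\wedge B'}\leftrightarrow(P_B\wedge P_{B'})$, $\ P_{B\vee B'}\leftrightarrow(P_B\vee P_{B'})$;
- $P_{\Box B}\leftrightarrow\Box P_B$ and $P_{\Diamond B}\leftrightarrow\Diamond P_B$;
- $P_{B\supset B'}\wedge P_B\supset P_{B'}$;
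- $(P_B\wedge J\supset\Box(P_{B'}\vee o))\supset P_{B\supset B'}$.

Let $A^+=(\Box\Box K\supset\Box P_A)$. It suffices to prove two implications.

*If $A^+\notin\mathbf{LIK5}$, then $A\notin\mathbf{LIKT5}$.* In a countermodel, let $U$ be the set of reflexive worlds forcing $\Box K$, and let $\lambda(v)=\{B:v\Vdash P_B\}$. The triples $(\lambda(v),\lambda[R(v)],\lambda[R(v)])$, for $v\in U$, are states for **LIKT5**. They satisfy (Q1), and one of them omits $A$.

For (Q2), let $B\supset B'$ be missing from $\lambda(v)$. Some $y\ge v$ forces $P_B\wedge J$ and has a successor $v'$ refuting $P_{B'}$ and $o$. By $J$, we have $\lambda(v)\cup\{B\}\subseteq\lambda(y)\subseteq\lambda(v')$. Also $R(v)=R^2(v)$ and $R(v')=R^2(y)$. Hence $v'\in U$ by heredity, and $\lambda[R(v)]\preceq\lambda[R(v')]$ by confluence. Now apply Lemma 2.

*If $A\notin\mathbf{LIKT5}$, then $A^+\notin\mathbf{LIKD5}$.* Given a countermodel on $W$, order $W\times\{0,1,2\}$ componentwise. The successors of $(x,0)$ and $(x,1)$ are $R(x)\times\{0,1\}$. Those of $(x,2)$ are $(R(x)\times\{1\})\cup\{(x,0)\}$. This relation is serial and Euclidean.

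For (FC), choose an upper successor with second component 1. For (DC), let $(x,e)\le(x',e')$ and let $(y',c)$ be a successor of $(x',e')$. If $c=1$ or $e\ne2$, use the original (DC) and keep $c$. Otherwise $(y',c)=(x',0)$, and we use $(x,0)$.

Make $P_B$ true at $(x,e)$ iff $x\Vdash B$, and make $o$ true iff $e>0$. The first three groups of conjuncts of $K$ hold everywhere, and $J$ holds at each $(x,2)$. If $x'\ge x$ witnesses $B\supset B'$, then $(x',2)$ forces $P_B\wedge J$ and refutes $\Box(P_{B'}\vee o)$ through $(x',0)$. So $K$ holds everywhere, and $A^+$ is refuted. ∎

## C Proofs in Section 5

**Proof of Lemma 4.** We use induction on $k$. Apply (L6) first at $x$ and then at $y$. This gives a stage $v\ge w$ at which $x$ forces $a$, $y$ forces $b$, and $e_{k-1}$ is false. If $k=0$, then (R1) finishes the proof.

Let $k>0$. For each $m<N_{k-1}$, choose children $x_m$ of $x$ and $y_m$ of $y$ as in Definition 8. By (R1), they force some colours $\gamma^m$ and $\eta^m$ at $v$. By (L7), $\gamma^m_1=i[m]$ and $\eta^m_2=j[m]$.

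We apply the induction hypothesis several times, always starting from $v$. The chosen colours persist in each application.

- For the pair $(x_m,y_m)$, (R2) gives $\gamma^m=\eta^m$.
- For $(x_0,x_0)$, it gives $\gamma^0_3=\delta(q_0,i[0],j[0])$.
- For $(x_m,x_{m+1})$, it gives $\gamma^{m+1}_3=\delta(\gamma^m_3,i[m+1],j[m+1])$.

Thus $\gamma^m_3=\mathrm{out}_k(i,j)$ for $m=N_{k-1}-1$. For this $m$, a last application to $(x_m,x_m)$, together with (R3), gives the required stage. ∎

**Proof of Lemma 5.** We use induction on $k$. By (L2), $p$ has an open child $x$ at some stage above $w$. Again by (L2), $p$ is open whenever $x$ is. This settles $k=0$.

Let $k>0$. Apply the induction hypothesis to $x$ for all $(k-1)$-values in succession. We reach a stage where $x$ is open and has a child $y_m$ holding $m$, for each $m<N_{k-1}$. At this stage $p$ is open, and no $y_m$ forces $\mathsf{done}$, by (L2).

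We now set the bits in increasing order. Before step $m$, we maintain that $p$ is open and that no $y_l$ with $l\ge m$ forces $\mathsf{done}$.

By (L3), $y_m$ does not force $\mathsf{locked}$. So (L4) gives a later stage $v$ at which $y_m$ forces $\mathsf{bit}_{i[m]}$ and refutes both $\mathsf{locked}$ and $\mathsf{last}\supset e_{k-1}$. By (L3), $p$ is still open at $v$.

Suppose that $y_l$ forces $\mathsf{done}$ at $v$ for some $l>m$. Pass to a stage above $v$ where $y_m$ forces $\mathsf{last}$ and $e_{k-1}$ is false. Lemma 4 for $(y_l,y_m)$ then contradicts (L5) at $x$. So the invariant holds at $v$, and we continue from $v$. After the last step, $x$ holds $i$. ∎

**Proof of Proposition 6.** Suppose $A_3\notin\mathbf{IK}$, and take an expanding countermodel. Repeated use of Lemma 5 gives a stage where the root is open and has a child holding each $h$-value. By (R4), at some later stage all these children carry tiles and $e_h$ is false. Choose one tile for each of them. By Lemma 4 and (R5), this is a tiling.

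Conversely, fix a tiling. We construct a product model on $\omega^{\le h+1}$.

*Assignments.* An assignment $\sigma$ is a partial map from the nodes of level less than $h$ to $\{0,1\}$. A leaf has *value* 0. A node of level $1\le k\le h$ has *value* $i$ if all its children have values, all $(k-1)$-values occur among them, and each child of value $m$ is assigned $i[m]$.

A node is *started* if one of its children is assigned. It is *blank* if none of its proper descendants is assigned. We call $\sigma$ *admissible* if the following hold.

- At a started node, all children have values and all possible values occur. The assigned children are exactly those whose value is at most some bound, and their bits depend only on their values.
- A node that is not started has only finitely many non-blank children.

The empty assignment is admissible. An assigned node is *latest* if no assigned sibling has a larger value.

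Given an admissible assignment, we can give any node $x$ of level at most $h$ a value by extending the assignment below $x$. If $x$ is blank, this value can be prescribed. This follows by induction on the level. If $x$ is started, assign 0 to its remaining children. If $x$ is an inner node that is not started, first give values to all its children, using its infinitely many blank children to make every value occur. Then assign the bits.

This has two consequences for an admissible $\sigma$.

(a) It has an extension $\sigma^*$ in which every node of level at most $h$ has a value. Fix one.

(b) Let $y$ be an unassigned node of level less than $h$ whose grandparent is not started, and let $\varepsilon\in\{0,1\}$. Then some admissible extension assigns $\varepsilon$ to $y$, makes $y$ latest, and leaves the grandparent not started.

To prove (b), let $x$ be the parent of $y$. If $x$ is not started, give values to all its children so that every value occurs. Then assign $\varepsilon$ to every unassigned child of $x$ whose value is at most that of $y$. No proper ancestor of $x$ is started, and each gains at most one non-blank child. So the result is admissible.

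*The model.* The stages are the admissible assignments $\sigma$ and the pairs $(\sigma,s)$. Here $s$ is a possibly empty initial segment of a sequence $x_h,y_h,x_{h-1},y_{h-1},\dots,x_0,y_0$, where $x_k,y_k$ are arbitrary nodes of level $k$. If $\sigma\subseteq\sigma'$, put $\sigma\le\sigma'$ and $\sigma\le(\sigma',s)$. If $s$ is a prefix of $s'$, put $(\sigma,s)\le(\sigma,s')$.

The atom $r_{0,q_0}$ is always true. At $\sigma$:

- the bits follow $\sigma$, and $\mathsf{done}$ holds at the assigned nodes;
- $\mathsf{closed}$ holds at the started nodes and at the leaves with a started parent;
- $\mathsf{locked}$ holds at the nodes with a started grandparent.

At $(\sigma,s)$, with values computed under $\sigma^*$:

- the bits follow $\sigma^*$, and $\mathsf{closed}$ and $\mathsf{locked}$ hold everywhere;
- $\mathsf{done}$ holds at the nodes assigned by $\sigma$, and $\mathsf{last}$ at its latest nodes;
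- each node of level $h$ carries the tile at the position given by its value;
- if $s$ has reached $x_k$, then $a$ holds at $x_k$ and $e_k$ is true;
- if $s$ has reached $y_k$, then $b$ holds at $y_k$, and $f_k$ and $r_{k,\mathrm{out}_k(i,j)}$ are true, where $i,j$ are the values of $x_k,y_k$;
- in the last case, if $k>0$, each node of level $k-1$ and value $m$ has colour $(i[m],j[m],q)$, where $q$ is the state reached after reading positions $0,\dots,m$.

Nothing else is true. This valuation is hereditary.

*Verification.* (L1) and (L3) are immediate. (L2) is immediate at the stages $(\sigma,s)$. At $\sigma$, the children of a started node are leaves or are themselves started. An inner node that is not started has a blank child, which is open. This gives (L2).

If the conclusion of (L4) fails at $y$, the stage is an assignment and (b) applies. At the resulting $\sigma'$, the node $y$ has the required bit and is not locked. The stage $(\sigma',\emptyset)$ shows that it refutes $\mathsf{last}\supset e_k$.

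(L5) holds by the definition of a latest node. For (L6), if $e_k$ is false, extend the sequence so that it ends with the given node as $x_k$. If $f_k$ is false, do the same with $y_k$. At an assignment, start from the empty sequence.

(L7) and (R1)–(R3) hold because the colours describe the actual run of the automaton. For (R4), the root is open only at assignments $\sigma$, and then $(\sigma,\emptyset)$ refutes the premise. (R5) holds because we started from a tiling.

Thus the root forces $\Phi$ at the empty assignment, and it is open there. ∎

**Proof of Proposition 7.** *Relativization.* Take fresh atoms $l_1,l_2,\dots$. Define translations $B^{(j)}$ that fix atoms, commute with the propositional connectives, and satisfy
$$(\Box B)^{(j)}=\Box(l_{j+1}\supset B^{(j+1)}),\qquad(\Diamond B)^{(j)}=\Diamond(l_{j+1}\wedge B^{(j+1)}).$$

Given an expanding model, form another one over the same poset. Its domain at $w$ consists of the pairs $(x,j)$ such that $j=0$ or $(w,x)\Vdash l_j$. Relate $(x,j)$ to $(y,j+1)$ when $R_wxy$, and keep the valuation. By induction, $(x,j)$ forces $B$ at $w$ iff $x$ forces $B^{(j)}$ at $w$. So $A_3^{(0)}\notin\mathbf{IK}$ implies $A_3\notin\mathbf{IK}$, and then there is a tiling.

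Conversely, take the product model of Proposition 6 and make $l_j$ true exactly at depth $j$. Replace the child relation by its reflexive symmetric closure, or by its reflexive transitive closure. In either case, at a node of depth $j$, the formula $B^{(j)}$ has the truth value that $B$ had before. So a tiling puts $A_3^{(0)}$ outside both **LIKTB** and **IS4**. This proves the first two cases.

*Exchange of the relations.* Put $m=h+1$. Take fresh atoms $l_1,\dots,l_m$, and let $l_0=\top$ and $l_{m+1}=l_{m+2}=\bot$. A world is in *layer $j$* if it forces $l_j$ but not $l_{j+1}$. Write $\Box^+B$ for $B\wedge\Box B$, and define
$$\mathrm{Same}_j(B,C)=\big(l_j\supset(B\supset C\vee l_{j+1})\wedge(C\supset B\vee l_{j+1})\big),$$
$$\mathrm{Opp}_j(B,C)=\big(l_j\supset(B\wedge C\supset l_{j+1})\wedge(B\vee C\vee l_{j+1})\big).$$
The first formula holds throughout an upward closed set iff $B$ and $C$ have the same truth value at each of its worlds in layer $j$. The second says likewise that they have opposite truth values.

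Take fresh atoms $P^j_B$, for $j\le m+1$ and subformulas $B$ of $A_3$. Let $K$ be the conjunction of the following, over $0\le j\le m$ and the relevant subformulas:

- $(l_j\supset\Box l_j)\wedge(\Diamond l_j\supset l_j)$ and $\mathrm{Opp}_j(P^j_B,\neg P^j_B)$;
- $\mathrm{Same}_j(P^j_p,\Box^+P^j_p)$ for atoms $p$, and $\mathrm{Same}_j(P^j_c,c)$ for $c\in\{\top,\bot\}$;
- $\mathrm{Same}_j(P^j_{B\circ C},\,P^j_B\circ P^j_C)$ for $\circ\in\{\wedge,\vee\}$;
- $\mathrm{Same}_j(P^j_{B\supset C},\,\Box^+(P^j_B\supset P^j_C))$;
- $\mathrm{Same}_j(P^j_{\Box B},\,\Box^+(l_{j+1}\supset P^{j+1}_B\vee l_{j+2}))$;
- $\mathrm{Opp}_j(P^j_{\Diamond B},\,l_{j+1}\wedge P^{j+1}_B\supset l_{j+2})$.

Let $A_4=(\Box^+K\supset P^0_{A_3}\vee l_1)$.

Suppose $A_4$ fails in a transitive (DC)-model. The set $U$ of worlds forcing $\Box^+K$ is closed under $\le$ and $R$, and $R$ preserves layers on $U$. Define a model on the pairs $(x,j)$, with $x\in U$ in layer $j$, as follows:

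- $(x,j)\le'(y,j)$ iff $x=y$ or $Rxy$;
- $R'(x,j)(y,j+1)$ iff $x\le y$;
- $p$ holds at $(x,j)$ iff $x\Vdash P^j_p$.

The valuation is hereditary by the conjunct for atoms. The old (FC) gives the new (FC), and the old (DC) gives the new (BC). The atoms $P^j_B$ are decided on layer $j$, so the remaining conjuncts of $K$ state exactly the forcing clauses of the new model. By induction, $(x,j)\Vdash B$ iff $x\Vdash P^j_B$. Hence $A_3\notin\mathbf{IK}$, and there is a tiling.

Conversely, take the worlds $(w,x)$ of the product model of Proposition 6. Put $(w,x)\le(w,y)$ if $x$ is a prefix of $y$, and $R(w,x)(w',x)$ if $w\le w'$. This is a reflexive and transitive product frame.

Make $l_j$ true at the nodes of depth at least $j$. Make $P^j_B$ true at $(w,y)$ iff $y$ has a prefix of length $j$ that forced $B$ at $w$ in the original model. The layers are then the depths, and $K$ holds everywhere by the original forcing clauses. At the root, at the stage where $A_3$ failed, both $P^0_{A_3}$ and $l_1$ are false. Hence $A_4\notin\mathbf{LIKT4}$. ∎
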